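# Tangle decompositions and tunnel numbers of L-space knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Moore conjectured that no L-space knot has an essential $n$-string tangle decomposition, for any $n$. This is known for $n\le 2$. We prove it for all $n$ when the knot is the closure of a positive braid. We also construct hyperbolic L-space knots of arbitrarily large tunnel number, answering a question of Motegi.

## 1. Introduction

An *L-space knot* is a knot in $S^3$ with a positive surgery to an L-space. An *essential $n$-string tangle decomposition* of $K$ is a sphere that meets $K$ transversally in $2n$ points and meets the exterior of $K$ in an essential surface.

Baker and Moore [BM] conjectured that L-space knots have no essential tangle decompositions. They noted that this holds for tunnel number one knots by Gordon and Reid [GR], and asked whether a non-satellite L-space knot can have larger tunnel number. The best previous results are as follows.

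* Krcatovich [Kr] proved the conjecture for $n=1$. Lidman, Moore and Zibrowius [LMZ] proved it for $n=2$, and deduced it for satellite knots when $n\le5$. Baker and Motegi [BMo] reduced it to hyperbolic knots.
* Motegi [Mo] found hyperbolic L-space knots of tunnel number two, and asked whether the tunnel number can exceed two or be arbitrarily large [Mo, Question 8.5]. Anderson et al. [A+] showed that it is at most two for all L-space knots in the SnapPy census, and asked whether this bound holds for all hyperbolic L-space knots.

**Theorem A.** *If an L-space knot is the closure of a positive braid, then it has no essential $n$-string tangle decomposition for any $n\geq1$.*

**Theorem B.** *For every $N$ there are infinitely many hyperbolic L-space knots whose groups cannot be generated by fewer than $N$ elements. In particular, their tunnel numbers are at least $N-1$.*

Most known hyperbolic L-space knots are positive braid closures, including 631 of the 632 in the census [BK]. Theorem A does not settle the conjecture for the other hyperbolic L-space knots. Theorem B answers the questions of Motegi and of Anderson et al. in full.

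To prove Theorem A, we make $K$ a closed Reeb orbit and try to fill an essential sphere by holomorphic discs, following Eliashberg [El] and Hofer [Ho]. Positivity of intersections with $\mathbb R\times K$, recorded in the knot group, prevents the filling from being completed. So the discs must break along Reeb orbits. For a positive braid we can choose the flow so that these orbits have degree one in embedded contact homology (ECH). The L-space condition makes the knot-filtered ECH vanish in that degree. This forces the broken discs to cancel in pairs, which gives a contradiction.

Theorem B is proved in Section 7, independently of the rest. All Floer homologies have coefficients in $\mathbb Z/2$.

## 2. Knot-filtered ECH of an L-space knot

We recall some facts from [Hu1]. Let $\lambda$ be a nondegenerate contact form for the tight contact structure $\xi$ on $S^3$. Let $J$ be a generic compatible $\mathbb R$-invariant almost complex structure on $\mathbb R\times S^3$. "Orbit" means closed Reeb orbit, and $CZ$ is the Conley–Zehnder index in a global trivialization of $\xi$. A holomorphic curve has Fredholm index
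$$\operatorname{ind}=-\chi+\sum_{\text{positive ends}}CZ-\sum_{\text{negative ends}}CZ. \tag{1}$$
This is at least $1$ for a somewhere injective curve other than a trivial cylinder.

The generators of the ECH complex are monomials in simple orbits, in which hyperbolic orbits have exponent at most one. They are graded by the ECH index $I$, with $I(\emptyset)=0$. The parity of $I$ is that of the number of positive hyperbolic factors. Each current counted by the differential consists of trivial cylinders and one embedded connected curve of index one. The class of $\emptyset$ is nonzero.

Suppose $K$ is a simple elliptic orbit with rotation number $r$ in the Seifert framing. The complex is filtered by
$$\mathcal F(K^m\alpha)=mr+\operatorname{lk}(\alpha,K),$$
where $\alpha$ does not contain $K$. The homology $ECH^{\le d}_*(K,r)$ of the subcomplex $\{\mathcal F\le d\}$ depends only on the transverse knot $K$ and on $r$ and $d$ [Hu2, Theorem 5.3].

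An L-space knot is fibered [Ni], and its open book supports $\xi$ [He2]. Its group $\widehat{HFK}$ has dimension at most one in each Alexander grading. The nonzero coefficients of its Alexander polynomial are alternately $1$ and $-1$ [OS1].

**Proposition 2.1.** *Let $K$ be a nontrivial L-space knot, placed transversely as the binding of its open book. Let $n\ge0$ and let $r>n$ be irrational. Then $ECH^{\le d}_*(K,r)$ vanishes in odd degrees for all $d\le n$.*

*Proof.* Choose a contact form whose Reeb field is positively transverse to the interiors of the pages, and which near $K$ has the form
$$\lambda=\rho\,d\theta+h(\rho)\,dt,\qquad h>0,\quad h'<0. \tag{2}$$
Here $\theta,t\in\mathbb R/\mathbb Z$, the function $\rho$ is the area coordinate on a meridian disc, and the pages are the level sets of $\theta$. The Reeb field is a positive multiple of $\partial_t-h'\partial_\theta$. We call $-h'$ its *slope*.

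Change $h$ so that the slope is $r$ on $\{\rho\le2\epsilon\}$, and perturb elsewhere to make $\lambda$ nondegenerate. For $0\le d\le n$, let $C_d$ be the associated graded complex at level $d$. Its generators do not contain $K$ and have linking number $d$ with $K$. There are finitely many of them. It suffices to show that $H(C_d)$ has no odd part.

*The Euler characteristic.* A simple orbit with linking number $j$ contributes a factor to $\sum\chi(C_d)T^d$. The factor is $(1-T^j)^{-1}$, $1-T^j$ or $1+T^j$, according as the orbit is elliptic, positive hyperbolic or negative hyperbolic. The product is the Lefschetz zeta function of the monodromy. This is $\Delta_K(T)/(1-T)$, where $\Delta_K(0)=1$. Its coefficients are $0$ or $1$, so $\chi(C_d)\ge0$.

It remains to show that $\dim H(C_d)\le1$. We identify $H(C_d)$ with a knot Floer group of a cable.

*A contact form for the cable.* Choose an odd integer $q>\max(2r,4g(K))$. The $(2,q)$-cable $K'$ of $K$ is an L-space knot [He1]. In the interior of $V=\{\rho\le\epsilon\}$, change $h$ so that the slope increases from $r$ to $q/2$ as $\rho$ decreases, and is constant near the core. Take $K'$ to be an orbit of slope $q/2$ close to the core.

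Near $K'$ the form is again of type (2), now with slope $2q$. Remove a thin tube about $K'$, and let the slope increase from $2q$ to $\infty$ as one approaches its boundary. The boundary becomes a negative Morse–Bott torus foliated by meridians, in the sense of [CGH1].

Every interior orbit in $V$ links $K'$ more than $2n$ times. Indeed, the outer orbits of slope $a/b\geq r$ link it $2a$ times, the core links it $q$ times, and the others link it at least $2q$ times. The flow is transverse to the fibers of $V\setminus K'$ over the circle, so linking number bounds length. Hence this property survives a small perturbation that makes the interior orbits nondegenerate.

For such a form, the complex $ECC^\sharp$ is generated by the interior orbits and one hyperbolic meridian $\mathbf h$ on the boundary. Its homology is the sutured ECH of the exterior of $K'$ [CGH1, Theorem 10.3.2]. Up to mirroring, that is isomorphic to $\widehat{HFK}(K')$, and linking number with $K'$ corresponds to the Alexander grading up to a shift [CGH2, Corollary 1.7]. So the homology has dimension at most one at each linking number.

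*Comparison.* Orbits outside $V$ link $K'$ twice as often as they link $K$, while $\mathbf h$ links $K'$ once. Thus for $d\le n$, the generators of $ECC^\sharp$ at linking number $2d$ are exactly those of $C_d$.

Use the same $J$ outside $V$ for both complexes. Consider a curve counted by either differential, and slice it along a generic torus $\{\rho=c\}$ with $\epsilon<c<2\epsilon$. The slice is null-homologous in the torus, because it bounds on the inside and the two generators have equal linking numbers. Since $\lambda$ is closed on the torus, the part of the curve inside has zero $d\lambda$-area. That part is therefore empty.

So the two differentials agree, and $\dim H(C_d)\le1$. ∎

## 3. A Reeb flow for a positive braid

We combine two known ideas. Positive braids are traced out by trajectories of twist systems [GVV], and area-preserving disc maps arise from Reeb flows on $S^3$ [ABHS, Hu2].

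**Proposition 3.1.** *Let $K$ be a knot that is the closure of a positive braid. For every sufficiently large irrational $r$ there is a nondegenerate tight contact form on $S^3$ with the following properties.*

1. *$K$ is an elliptic orbit with rotation number $r$, self-linking number $2g(K)-1$, and $CZ(K)>3$. Other simple orbits link $K$ nonnegatively.*
2. *Every orbit has $CZ\ge2$, and every orbit with $CZ\le3$ is simple.*
3. *The only generator with $I\le0$ is $\emptyset$. The generators with $I=1$ are the orbits with $CZ=2$. Those with $I=2$ are the orbits with $CZ=3$ and certain products of two distinct orbits with $CZ=2$.*

*Proof.* Draw the braid diagram as the graphs of smooth functions $y_j(t)$, periodic up to permutation and affine near the crossings. Fix an irrational $a\in(0,1/2)$. Consider
$$H(t,x,y)=\pi a(x^2+y^2)+\kappa(x/R)\,W(t,y),\qquad \dot x=-H_y,\quad \dot y=H_x,$$
where $\kappa$ is a cutoff function equal to $1$ on $[-1,1]$. For $|x|<R$ the equations say
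$$\ddot y=-2\pi a\,(2\pi ay+W_y).$$
Choose $W$ compactly supported in $(\mathbb R/\mathbb Z)\times\mathbb R$ so that the $y_j$ are solutions. This only prescribes $W_y$ along the graphs. The prescriptions are compatible at crossings because $\ddot y_j=0$ near them.

Now add $s\,b(t,y)(y-y_1(t))^2$ to $W$, where $b\ge0$ is a bump function supported near a crossing-free arc of the first graph. The $y_j$ remain solutions. The rotation number of the resulting periodic orbit depends continuously on $s$, and tends to infinity with $s$ by Sturm comparison. So it takes any large irrational value, and the orbit is then elliptic.

Choose $R$ so large that this orbit lies in $\{|x|<R\}$ and $H_{xx}>0$ everywhere. Outside a large disc the flow is an irrational rotation. Inside that disc, perturb $H$ slightly, fixing its 2-jet along our orbit, to make all periodic orbits nondegenerate.

For large $C$, the form
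$$\lambda=\tfrac12(x\,dy-y\,dx)+(C-H)\,dt$$
is contact on the solid torus $\{\pi a(x^2+y^2)<C\}$. Its Reeb field is a positive multiple of $\partial_t-H_y\partial_x+H_x\partial_y$. Near the edge it is the standard form of an ellipsoid. It therefore extends to $S^3$ by adding one orbit $A$, the braid axis, with rotation number $1/a>2$. Linear interpolation to the ellipsoid form is through contact forms, so $\lambda$ is tight.

The inequality $H_{xx}>0$ has two consequences. First, the difference of two trajectories crosses the $x$-axis only counterclockwise. So any collection of simple orbits other than $A$ is a closed positive braid, and our chosen orbit is $K$. Second, the same holds for solutions of the linearized equation. So $CZ_\tau\ge0$ for every orbit in the solid torus, where $\tau$ is the trivialization given by the coordinates $(x,y)$.

For an orbit $\gamma$ of period $k$ in $t$, the relative Chern number is $c_\tau(\gamma)=k$, as it is in the ellipsoid. Hence
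$$CZ(\gamma)=CZ_\tau(\gamma)+2k.$$
This proves (2). The self-linking number of $K$ is its writhe minus its number of strands, which is $2g(K)-1$. This gives (1).

For a generator $\alpha=\prod\gamma_i^{m_i}$ not containing $A$, with $\gamma_i$ of period $k_i$, the definition of the ECH index gives
$$I(\alpha)=\sum_i m_ik_i+\sum_{i,j}m_im_j\ell_{ij}+\sum_i\sum_{p=1}^{m_i}CZ_\tau(\gamma_i^p).$$
Here $\ell_{ij}\ge0$ is the linking number for $i\ne j$, and $\ell_{ii}\ge k_i-1$ is the writhe, which is zero when $k_i=1$. Elliptic orbits have $CZ_\tau\geq 1$. Any generator containing $A$ has index at least $I(A)=2\lfloor1/a\rfloor+2\ge6$. These facts give (3). ∎

## 4. The group of an essential sphere

Let $Q$ be an oriented sphere transverse to an oriented knot $K$. The points of $Q\cap K$ are its *punctures*, and each is positive or negative. Choose a basepoint on $Q$ and put
$$G=\pi_1(S^3\setminus K),\qquad \Gamma=\pi_1(Q\setminus K).$$
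Meridians are always oriented to link $K$ positively. Let $\mathfrak M\subset\Gamma$ be the set of all $\Gamma$-conjugates of meridians at positive punctures.

**Proposition 4.1.** *Suppose an L-space knot $K$ has an essential tangle decomposition. Then $Q$ can be chosen so that:*

(a) *$\Gamma$ injects into $G$, there are negative punctures, and their meridians do not lie in $\mathfrak M$.*

(b) *If $\mu_1,\dots,\mu_d\in\mathfrak M$ and $z\in G$ commutes with $\mu_1\cdots\mu_d$, then $z\mu_iz^{-1}\in\mathfrak M$ for all $i$.*

We first prove a lemma about roots.

**Lemma 4.2.** *Suppose $Q$ has at least four punctures and $\Gamma$ injects into $G$. If $g\in G$ and $g^k\in\Gamma$ for some $k\geq1$, then $g\in\Gamma$.*

*Proof.* Write $G=G_1*_\Gamma G_2$, where the $G_i$ are the groups of the two tangles. Suppose $g\notin\Gamma$. In the Bass–Serre tree, $g^k$ fixes the base edge, so $g$ fixes a vertex. Take the shortest path that starts with the base edge and ends at a vertex fixed by $g$. Its last edge is fixed by $g^k$ and not by $g$. After conjugating, we may therefore assume $g\in G_1\setminus\Gamma$ and $w=g^k\in\Gamma$. Note that $w\neq1$, since $G$ is torsion-free.

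We claim that $g$ is not conjugate into $\Gamma$ in $G_1$. Otherwise the cover of the tangle exterior with group $\langle g\rangle$ has two distinct annular lifts of the punctured sphere in its boundary. Their cores represent $g$ and $g^j$ for some $j\ge2$. By [Mc], these cores lie in the boundary of a compact core of the cover. A compact orientable 3-manifold with group $\mathbb Z$ has at most one nonspherical boundary component, a torus. The two curves are then parallel, which is impossible.

Now double the tangle. This gives a link in $S^3$ with irreducible exterior and group $D=G_1*_\Gamma\bar G_1$. In the tree of this splitting, $g$ and its mirror image $\bar g$ each fix exactly one vertex, and these vertices have different types. So $g$ and $\bar g$ do not commute and are not conjugate. However, $g^k=\bar g^k=w$.

The centralizer of $w$ in $D$ is thus nonabelian. By the theorem of Jaco–Shalen and Johannson on centralizers [AFW, §2.5], it lies in the group of a Seifert piece $S$ of the link exterior. Such a piece has planar base with at most two cone points, of coprime orders [Bu]. If $f$ is the class of the fiber, then $f$ is central and $\pi_1(S)/\langle f\rangle$ is a free product of cyclic groups.

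Nontrivial elements of that free product have cyclic centralizers. Hence $w\in\langle f\rangle$, and the centralizer of $w$ is all of $\pi_1(S)$. The mirror automorphism fixes $w$, so it preserves $\pi_1(S)$ and its center $\langle f\rangle$. It follows that $g$ and $\bar g$ have the same finite order, greater than one, modulo $f$.

By coprimality, they are conjugate in $\pi_1(S)$ to powers of the same singular fiber. The exponents agree because $g^k=\bar g^k$ is central. So $g$ and $\bar g$ are conjugate, a contradiction. ∎

*Proof of Proposition 4.1.* **Choice of $Q$.** A satellite L-space knot has a braided pattern and an L-space companion ([BMo, Theorems 7.3 and 7.4], together with [HRW]). So $K$ is a closed braid in a tubular neighborhood $V$ of a nontrivial non-satellite knot $K_0$. We allow $K=K_0$.

A braided satellite of a knot without essential tangle decompositions has none [HMO]. Thus $K_0$ has one. Torus knots have none [GR], so $K_0$ is hyperbolic.

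Choose an essential tangle sphere $Q$ for $K_0$ with the fewest punctures. We may assume it meets $V$ in meridian discs $D_j$ of the fibration in which $K$ is braided. At least two of these discs are positive and at least two are negative. Let $E$ be the exterior of $V$, and let $\Sigma=Q\cap E$. Then:

$(*)$ *Every loop in $\Sigma$ that is homotopic in $E$ into $\partial E$ is homotopic in $\Sigma$ into $\partial\Sigma$.*

Otherwise the annulus theorem gives an embedded annulus from a nonperipheral curve of $\Sigma$ to $\partial E$, meeting $\Sigma$ only in that curve (see [CL, §2]). Its other end misses $\partial\Sigma$, so it is a meridian. Surgery along the annulus gives two $\pi_1$-injective meridional planar surfaces. Each has at least three boundary components, and fewer than $\Sigma$. This contradicts minimality.

**The trees.** Write $G=\pi_1(E)*_{\pi_1(\partial V)}B$, where $B=\pi_1(V\setminus K)$. Let $\mathcal T$ be the Bass–Serre tree, with its $E$-vertices and $B$-vertices. The peripheral subgroup of $\pi_1(E)$ is malnormal. Hence a nontrivial element of $G$ fixes at most one $B$-vertex.

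The group $\Gamma$ splits similarly, with vertex groups $\pi_1(\Sigma)$ and $F_j=\pi_1(D_j\setminus K)$. Its tree $\mathcal T_\Gamma$ maps equivariantly to $\mathcal T$. This map is locally injective at the vertices of $\pi_1(\Sigma)$, because distinct boundary subgroups of that free group do not commute. It is locally injective at the vertices of $F_j$, because $F_j\cap\pi_1(\partial V)=\pi_1(\partial D_j)$.

So $\mathcal T_\Gamma$ embeds in $\mathcal T$. Since the vertex groups inject, $\Gamma$ injects into $G$. Meridians at distinct punctures are not conjugate in $\Gamma$. This proves (a).

For (b), assume $d\ge1$ and put $w=\mu_1\cdots\mu_d$. It links $K$ positively, so $w\ne1$.

**Case 1: $w$ fixes no $B$-vertex.** Then $w$ either translates an axis in $\mathcal T$, or is a nonperipheral element in the group of a unique $E$-vertex. In both cases its centralizer is cyclic. So a positive power of $z$ lies in $\langle w\rangle\subset\Gamma$. Lemma 4.2 gives $z\in\Gamma$, and (b) follows.

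**Case 2: $w$ fixes a $B$-vertex $v$.** Since $v$ is the only such vertex, $z$ also fixes it.

We claim $v\in\mathcal T_\Gamma$. If not, the vertex of $\mathcal T_\Gamma$ nearest to $v$ is an $E$-vertex adjacent to $v$ and fixed by $w$. Then $(*)$ shows that $w$ also fixes a $B$-vertex of $\mathcal T_\Gamma$, a contradiction. After conjugating in $\Gamma$, we may therefore assume that the stabilizer of $v$ in $\Gamma$ is some $F_j$, and $w\in F_j$.

The only relation among the meridians in $H_1(Q\setminus K)$ equates the sum of the positive ones with the sum of the negative ones. There is a negative disc other than $D_j$. So the equation $[w]=\sum[\mu_i]$ forces each $\mu_i$ to be conjugate in $\Gamma$ to a meridian at a puncture of $D_j$.

In fact each $\mu_i$ lies in $F_j$. Write $\Gamma=F_j*F'$ as the group of two wedges of circles joined by an edge. The factorization of $w$ defines a map to this graph from a disc with $d$ holes, sending every boundary circle into the first wedge. Each circle in the preimage of a generic point of the joining edge has trivial image in $\Gamma$. It therefore encloses no holes, since otherwise its image would link $K$ positively. So the arcs defining the $\mu_i$ can be homotoped off all these circles, and $\mu_i\in F_j$.

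Thus each $\mu_i$ is conjugate within the free factor $F_j$ to a meridian at a puncture of $D_j$. The stabilizer of $v$ in $G$ is $F_j\rtimes\mathbb Z$. It acts on $F_j$ by inner and braid automorphisms, which preserve the set of such conjugates. This proves (b). ∎

## 5. Holomorphic planes cancel in pairs

Suppose from now on that $K$ contradicts Theorem A. Choose $Q$ as in Proposition 4.1, and let $n$ be its number of positive punctures. Choose $\lambda$ as in Proposition 3.1, with $r>n$.

In the tight $S^3$, a fibered transverse knot with self-linking number $2g-1$ is the binding of a supporting open book [EV]. So Proposition 2.1 applies, and
$$ECH_1^{\le d}(K,r)=0\qquad\text{for }0\le d\le n. \tag{3}$$

Let $u$ be a holomorphic disc with boundary disjoint from $\mathbb R\times K$, or a holomorphic plane asymptotic to a simple orbit other than $K$. We regard the asymptotic orbit of a plane as its boundary. The intersections of $u$ with $\mathbb R\times K$ are isolated and positive.

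A *basing* of $u$ is a path in $S^3\setminus K$ from the basepoint to a point on the projected boundary of $u$. It makes the boundary an element $w\in G$. A path in the domain from that boundary point to an intersection point then determines a meridian of $K$ in $G$. Call the elements so obtained the *meridians of $u$*.

A system of disjoint arcs to the intersection points gives a factorization
$$w=\mu_1\cdots\mu_d,$$
where a point of multiplicity $j$ contributes $j$ equal factors. Every meridian of $u$ is a conjugate of some $\mu_i$ by an element of $\langle\mu_1,\dots,\mu_d\rangle$. So all meridians of $u$ lie in $\mathfrak M$ as soon as the $\mu_i$ do.

Call $u$ *$w$-good* if it has a basing for which its boundary is $w$ and its meridians lie in $\mathfrak M$. Two basings with boundary $w$ differ by an element commuting with $w$. Proposition 4.1(b) therefore shows that *if one basing with boundary $w$ has this property, then every such basing has it*. Being $w$-good is locally constant in families.

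Below, $P$ and $P'$ denote orbits with $CZ=2$, and $X$ denotes an orbit with $CZ=3$. By (1), a plane or planar building capping an orbit $\gamma$ has total index $CZ(\gamma)-1\ge1$. Also, a nontrivial curve whose only positive end is a simple orbit has index at least one. Compactness [BEHWZ] and gluing at a simple orbit therefore give the following, with curves counted modulo translation.

* There are finitely many planes asymptotic to $P$.
* The planes asymptotic to $X$ form a 1-manifold with finitely many ends. These ends correspond bijectively to pairs consisting of a cylinder from $X$ to some $P$ and a plane asymptotic to $P$.

Let $e_w(P)\in\mathbb Z/2$ be the number of $w$-good planes asymptotic to $P$. By Proposition 3.1(3), this defines a linear functional on ECH chains of degree one.

**Proposition 5.1.** *If $\operatorname{lk}(P,K)\le n$, then $e_w(P)=0$ for all $w\in G$.*

*Proof.* Fix $d$ with $0\le d\le n$, and assume the statement for linking numbers less than $d$. We show that $e_w(\partial x)=0$ for every generator $x$ with $I(x)=2$ and $\mathcal F(x)\le d$.

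First let $x=X$. By (1), the coefficient $\langle\partial X,P\rangle$ counts cylinders from $X$ to $P$. Fix such a cylinder $v$. We count the planes $u$ for which the end $(v,u)$ consists of $w$-good planes.

If the boundary $X$ has no basing representing $w$, there are none. Otherwise fix such a basing. Choose disjoint arcs in $v$ to its intersection points and to its negative end. The last arc makes $P$ an element $w'\in G$. The end $(v,u)$ is $w$-good exactly when the meridians along the other arcs lie in $\mathfrak M$ and $u$ is $w'$-good. So $v$ contributes either $0$ or $e_{w'}(P)$.

If $\operatorname{lk}(P,K)<d$, this contribution and $e_w(P)$ both vanish by induction. If $\operatorname{lk}(P,K)=d$, then $v$ misses $\mathbb R\times K$, and its contribution is exactly $e_w(P)$. So the number of ends of the 1-manifold of $w$-good planes asymptotic to $X$ is $e_w(\partial X)$ modulo two. Hence $e_w(\partial X)=0$.

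Next let $x=PP'$. Since $\emptyset$ is nonzero in homology, $\partial P=\partial P'=0$. By (1), a connected curve with positive ends at both $P$ and $P'$ and a single negative end with $CZ=2$ has index at least three. So $\partial(PP')$ counts only a trivial cylinder over one factor together with a plane asymptotic to the other. Thus
$$\partial(PP')=\langle\partial P',\emptyset\rangle P+\langle\partial P,\emptyset\rangle P'=0.$$

Finally, an orbit $P$ with linking number $d$ is a cycle. By (3), it is the boundary of a chain in $\{\mathcal F\le d\}$. Therefore $e_w(P)=0$. ∎

## 6. Proof of Theorem A

### The discs

Since $\xi$ is tight, the elimination lemma lets us isotope $Q$ so that its characteristic foliation has just two singular points, both elliptic [El]. Call them the poles $p_+$ and $p_-$, according to sign. Every leaf runs from one pole to the other. Each elimination is supported near an arc which, after a small perturbation, misses $K$. So the isotopy preserves the conclusions of Proposition 4.1, and the poles are not on $K$.

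Put $Q$ and $J$ in the usual normal form near the poles, and take $J$ generic elsewhere. Let $\mathcal M$ be the space of unparametrized holomorphic discs in $\mathbb R\times S^3$ whose boundary lies on the totally real annulus $\{0\}\times(Q\setminus\{p_\pm\})$ and generates its fundamental group. We use the following standard facts [Ho, HWZ, AH]. For the uniqueness in (D2), see also [AlH].

**(D1)** Each $u\in\mathcal M$ lies in $(-\infty,0]\times S^3$. Its boundary $\ell_u$ is embedded and positively transverse to $\xi$. It is the oriented boundary of the closed disc $Q_u\subset Q$ containing $p_+$. The energies of these discs are uniformly bounded.

**(D2)** The discs whose boundaries come sufficiently near a given pole form a single arc, the Bishop family, which converges to that pole.

**(D3)** Away from the poles there is no bubbling at the boundary. A sequence of such discs has a subsequence converging, smoothly near the boundary, to a building whose top level is a disc with embedded boundary and negative interior punctures.

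Because the boundaries are embedded, a generic perturbation of $Q$ away from the poles makes all these discs and punctured discs regular. A disc with negative ends at $\gamma_1,\dots,\gamma_j$ has index
$$1-\sum_i\bigl(CZ(\gamma_i)-1\bigr).$$
Thus $\mathcal M$ is a 1-manifold. By Proposition 3.1(2), every broken limit consists of a rigid disc $v$ with one negative end at some $P$, and a plane asymptotic to $P$. There are finitely many such pairs. By gluing, each is the limit of exactly one end of $\mathcal M$. The only other ends are at the two poles.

### Admissible discs

Base each $u\in\mathcal M$ by a path in $Q\setminus K$. Call $u$ *admissible* if

* $Q_u$ contains no negative puncture, and
* the meridians at all interior intersections of $u$ with $\mathbb R\times K$ lie in $\mathfrak M$.

We allow $\ell_u$ to pass through punctures. The local description in the next proof, together with the $\Gamma$-invariance of $\mathfrak M$, shows that admissibility is independent of the basing.

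**Lemma 6.1.** *The admissible discs form a union of components of $\mathcal M$.*

*Proof.* Fix $u_0\in\mathcal M$. Its interior intersections persist in nearby discs, with the same meridians. So we need only examine a boundary point $\zeta$ that $u_0$ maps to a puncture $p$.

Near $p$, let $\pi$ be the projection of $\mathbb R\times S^3$ to $Q$ along the $\mathbb R$-direction and the Reeb flow. The kernel of $d\pi$ is a complex line. Hence $d(\pi\circ u_0)_\zeta$ is complex linear for the induced complex structure on $T_pQ$. It is nonzero because $\ell_{u_0}$ is immersed in $Q$.

So for every $u$ near $u_0$, the map $\pi\circ u$ embeds a half-disc about $\zeta$ onto one side of $\ell_u$. It preserves the orientation defined by $d\lambda$. If $p$ is positive, the side covered is the inside of $Q_u$. If $p$ is negative, it is the outside.

The disc $u$ has an interior intersection near $\zeta$ exactly when $p$ lies strictly on the covered side. In that case the meridian of the intersection is a meridian at $p$ in $Q\setminus K$.

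If $p$ is positive, this meridian lies in $\mathfrak M$, so it does not affect admissibility. If $p$ is negative, then neither $u_0$ nor any nearby $u$ is admissible. Indeed, either $p\in Q_u$, or $u$ has a meridian at $p$, which is not in $\mathfrak M$ by Proposition 4.1(a). Thus admissibility is locally constant. ∎

### Counting ends

We count the ends of the 1-manifold of admissible discs.

The Bishop discs near $p_+$ are admissible, and they give one end. Those near $p_-$ are not admissible, since $Q_u$ then contains every puncture.

Now fix a once-punctured disc $v$ that occurs at an admissible end, with its negative end at $P$. An admissible disc has at most $n$ interior intersections with $\mathbb R\times K$, because their total multiplicity is the number of punctures in the interior of $Q_u$. Positivity of intersections gives $\operatorname{lk}(P,K)\le n$.

Base $v$ in $Q\setminus K$, and choose disjoint arcs to its interior intersections and to its negative end. The last arc makes $P$ an element $w\in G$. The analysis in Lemma 6.1 applies near the boundary of $v$, by the smooth convergence in (D3). Since $v$ occurs at an admissible end, $Q_v$ contains no negative puncture, and the meridians along the other arcs lie in $\mathfrak M$.

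Consequently, the end determined by $v$ and a plane $u$ is admissible exactly when $u$ is $w$-good. By Proposition 5.1, the number of such planes is even.

So the admissible discs form a 1-manifold with an odd number of ends. This is impossible, and Theorem A follows. ∎

**Remark 6.2.** If every orbit has $CZ\ge3$, there are no broken ends, and the argument needs only Proposition 4.1(a). That property holds for any essential sphere with at least four punctures. So a simple closed orbit of a nondegenerate dynamically convex form on the tight $S^3$ has no essential $n$-string tangle decomposition with $n\ge2$.

## 7. Proof of Theorem B

We use the following standard interpolation argument.

**Lemma 7.1.** *Consider a box of surgery coefficients on a link, in which each coefficient is either a fixed integer or ranges between two consecutive integers. Suppose the surgeries at all corners are L-spaces, and the determinants of their linking matrices have the same sign. Then every rational point of the box gives an L-space.*

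*Proof.* The determinant is affine in each coefficient, so it has constant sign on the box. Vary one coefficient while fixing the others. The order of $H_1$ at the mediant of two Farey neighbors is then the sum of the orders at the neighbors. By [OS1, Proposition 2.1], the mediant gives an L-space if both neighbors do. Induct over the Farey tree, one coordinate at a time. ∎

### The link

Fix $N\ge3$ and put $k=2N-2$. Let $\mathcal C=y_0\cup\dots\cup y_{k-1}$ be the closed chain obtained from a planar $k$-cycle by placing an unknot at each vertex and a right-handed clasp along each edge.

Any integer surgery on $\mathcal C$ with coefficients $-b_i\le-3$ is an L-space. To see this, join the $i$th vertex of the cycle to an additional vertex by $b_i-2$ edges. The surgery is the branched double cover of the alternating link associated with this connected planar graph, and so is an L-space [OS2, §3]. Its linking matrix is negative definite by diagonal dominance.

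Pinch $y_0$ between its two clasps, splitting it into two unknots $x_k$ and $x_0$. Here $x_k$ clasps $y_{k-1}$ and $x_0$ clasps $y_1$. A flat band recovers $y_0$ from $x_k$ and $x_0$. Add an unknot $x_{k+1}$ clasping both, whose spanning disc contains the core of that band. Put $x_i=y_i$ for $0<i<k$.

The result is a closed chain $\mathcal L=x_0\cup\dots\cup x_{k+1}$ with $2N\geq6$ components. Closed chains with at least five components are hyperbolic, however they are twisted [NR, Theorem 5.1].

Give $x_{k+1}$ framing $0$ and the other components integer framings. Slide $x_0$ over $x_k$ along the band. Then $x_{k+1}$ is a $0$-framed meridian of $x_k$, and the pair cancels. What remains is $\mathcal C$, with the framing of $y_0$ equal to the sum of those of $x_0$ and $x_k$. The determinants of the two linking matrices differ by a factor $-1$.

### The knots

Let $q$ be a large odd multiple of $3$. Perform surgery on $x_0,\dots,x_k$ with coefficients
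$$r_0=\dots=r_{k-1}=-q-\frac1q,\qquad r_k=-\frac1q.$$
These components form an open chain. A $q$-fold Rolfsen twist removes $x_k$ and changes $r_{k-1}$ to $-1/q$. Repeating this removes the entire open chain, so the surgered manifold is $S^3$. Let $K_q\subset S^3$ be the image of $x_{k+1}$.

**Hyperbolicity.** By Thurston's Dehn filling theorem, $K_q$ is hyperbolic for large $q$. The volumes are smaller than that of $\mathcal L$ and converge to it, so infinitely many of these knots are distinct.

**An L-space surgery.** Give $x_{k+1}$ coefficient $0$, and consider the box
$$r_0,\dots,r_{k-1}\in[-q-1,-q],\qquad r_k\in[-1,0].$$
By the handle slide above, each corner is a surgery on $\mathcal C$ with all coefficients at most $-3$. So all corners are L-spaces, and their determinants have the same sign.

Our coefficients lie in this box. By Lemma 7.1, $K_q$ has a nontrivial L-space surgery. After mirroring if necessary, it is an L-space knot.

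**The rank of the group.** Let $\mathcal A=(\mathbb Z/3)^{N-1}$ and $\mathcal D=\mathcal A\rtimes\mathbb Z/2$, where $\mathbb Z/2$ acts by $-1$. The group $\mathcal D$ is generated by $N$ involutions outside $\mathcal A$. It cannot be generated by fewer than $N$ elements. Indeed, any generating set can be modified, without changing its size, to have exactly one element outside $\mathcal A$. The remaining elements must then span $\mathcal A$.

Deleting the even-numbered components of $\mathcal L$ leaves the $N$-component unlink $x_1\cup x_3\cup\dots\cup x_{k+1}$. Map the group of $\mathcal L$ onto the free group of this unlink, and send its meridional generators to the $N$ involutions.

Let $m_i$ and $l_i$ be the meridian and longitude of $x_i$. The group of $K_q$ is obtained from that of $\mathcal L$ by imposing the relations
$$m_i^{q^2+1}=l_i^{\,q}\quad(0\le i<k),\qquad m_k=l_k^{\,q}.$$
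These all hold in $\mathcal D$:

* If $i$ is odd, then $l_i$ maps to $1$, and $m_i$ maps to an involution. The exponent $q^2+1$ is even.
* If $i$ is even, which includes $i=k$, then $m_i$ maps to $1$. The component $x_i$ links exactly two odd-numbered components, once each, so $l_i$ maps into $\mathcal A$. Since $3$ divides $q$, the element $l_i^{\,q}$ maps to $1$.

Thus the group of $K_q$ surjects onto $\mathcal D$, and needs at least $N$ generators. The group of a knot of tunnel number $t$ is generated by $t+1$ elements. So $K_q$ has tunnel number at least $N-1$. ∎
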